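\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\MZV}{\mathcal Z}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\Conf}{\mathcal C}
\newcommand{\Sol}{\mathcal S}
\newcommand{\Fl}{\mathsf F}
\newcommand{\Po}{\mathsf P}
\newcommand{\mot}{\mathsf m}
\newcommand{\Mod}{\mathfrak M}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\tS}{\widetilde S}
\newcommand{\tl}{\tilde\lambda}

\begin{document}
\title{The massless two-point function up to five loops}
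\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every massless two-point Feynman integral with at most five loops evaluates to multiple zeta values, to all orders in its expansion about an even dimension. The graph may be non-planar, and may have subdivergences and vertices of any valency. The same holds for graphs with at most seven vertices. This rules out the sixth roots of unity allowed by Brown's theorems and the alternating sums allowed by Panzer's. The proof replaces linear reducibility by a criterion on the graph hypersurface over $\Z$, which we verify by hand using configurations of on-shell momenta in four dimensions. Both bounds are optimal under the standard transcendence conjectures.
\end{abstract}

\section{Introduction}
For positive integers $n_1,\ldots,n_r$ with $n_r\geq2$, the number
$$\zeta(n_1,\ldots,n_r)=\sum_{0<k_1<\cdots<k_r}k_1^{-n_1}\cdots k_r^{-n_r}$$
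is a multiple zeta value of weight $n_1+\cdots+n_r$. Let $\MZV_{\leq w}$ be the $\Q$-span of $1$ and the multiple zeta values of weight at most $w$, and set $\MZV_{\leq w}=0$ for $w<0$.

Let $G$ be a connected graph with $h$ loops, $L$ internal edges, and two external legs carrying a momentum $q$ with $q^2=1$. If $p_e$ is the momentum through the edge $e$, its massless Feynman integral is
$$\Phi_G=\int\prod_{i=1}^h\frac{d^Dk_i}{\pi^{D/2}}\ \prod_{e=1}^L\frac1{(p_e^2)^{a_e}}\ ,$$
viewed as a meromorphic function of $D$ and the $a_e$. We ask for which $G$ its Laurent coefficients are multiple zeta values.

Bierenbaum and Weinzierl \cite{BW} settled the two-loop case. Brown \cite{B1} gave a sufficient criterion, based on iterated integration with hyperlogarithms, and applied it to the graphs obtained by cutting an edge of a primitive divergent $\phi^4$ graph with at most six loops. He obtained multiple zeta values in the planar case, and polylogarithms at sixth roots of unity for crossing number one. He asked whether these roots of unity really occur. The criterion did not apply to $K_{3,4}$. In \cite{B2} he obtained multiple zeta values for all graphs of vertex width at most three.

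Panzer \cite{P1} proved that all graphs with $h\leq4$ are linearly reducible. For $h=3$, and for $h=4$ without subdivergences, he deduced that alternating sums suffice, and that they can only arise from non-planar graphs and from the cube. Whether they do arise is asked in \cite{P2}, already for the non-planar three-loop graph. None were found numerically \cite{LSS}, and the four-loop master integrals have now been checked through weight $16$ \cite{VKKL}. The five-loop master integrals were computed through weight $9$ in \cite{GaC}, and again only multiple zeta values appear.

\subsection{Results}
Let $\gamma$ be Euler's constant.

\begin{thm}\label{main}
Let $G$ be a connected two-point graph which has at most five loops, or at most seven vertices. Put
$$D=2d-2\varepsilon\ ,\qquad a_e=m_e+n_e\varepsilon\ ,$$
where $d\geq1$ and $m_e$ are integers and $n_e\in\Q$. Suppose that this line is not contained in the polar locus of $\Phi_G$. Then, for every $k\in\Z$, the coefficient of $\varepsilon^k$ in $e^{h\gamma\varepsilon}\,\Phi_G$ lies in $\MZV_{\leq L+k}$.

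The same statement holds with the parametric integral $I(G)$ of \eqref{IG} in place of $\Phi_G$ and $e^{h\gamma\varepsilon}\Phi_G$.
\end{thm}

In particular, all the graphs considered in \cite{B1}, including the cuts of $K_{3,4}$, give multiple zeta values. So do all graphs with three or four loops, which answers Panzer's question.

Theorem \ref{main} combines two statements. Call a scheme over $\Z$ \emph{Tate} if its motive with compact supports is mixed Tate over $\Z$ (definition \ref{deftate}). The first statement is a criterion which involves no choice of an order of integration.

\begin{thm}\label{crit}
Let $F\in\Z[x_1,\ldots,x_n]$ be non-zero with non-negative coefficients, and suppose that
$$X=\mathrm{Spec}\,\Z[x_1^{\pm1},\ldots,x_n^{\pm1},F^{-1}]$$
is Tate. Let $\omega$ be an algebraic $n$-form on $X_\Q$. Then the analytically regularized integral
$$I(s)=\int_{(0,\infty)^n}F^{s_0}x_1^{s_1}\cdots x_n^{s_n}\,\omega$$
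has the following property. There is a non-zero homogeneous $\Delta\in\Q[s]$ such that $\Delta I$ is holomorphic at $s=0$, and its Taylor coefficients of total degree $k+\deg\Delta$ lie in $\MZV_{\leq n+k}$ for all $k$.
\end{thm}

The second statement concerns the graph polynomial $U_G$ of a graph without legs. Closing up the legs of a two-point graph adds one loop and no vertex.

\begin{thm}\label{geom}
Let $G$ be a connected graph with at most six loops, or at most seven vertices, and let $E$ be its set of edges. Then the complement of $\{U_G=0\}$ is Tate, both in $\Gm^E$ and in $\A^E$.
\end{thm}

\subsection{Discussion}
The primitive graph $P_{7,11}$ has seven loops and eight vertices. The number of points of its hypersurface over $\mathbb F_q$ depends on $q$ modulo $3$ \cite{Sch}, so neither bound in theorem \ref{geom} can be raised. Its period is a value of a six-loop two-point integral. Panzer \cite{P2} evaluated it in terms of polylogarithms at sixth roots of unity, and under the standard transcendence conjectures it is not a combination of multiple zeta values. Granting those conjectures, neither bound in theorem \ref{main} can be raised. We do not claim that the weight bound $L+k$ is sharp, and the proof is not an algorithm for the coefficients.

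Integrals with numerators reduce to scalar ones with shifted indices and dimension, and the $R^*$-operation expresses six-loop counterterms through five-loop two-point integrals (see \cite{GaC}). Theorem \ref{main} therefore applies to every integral which enters a six-loop renormalization group function in this way. Theorem \ref{geom} covers all graphs with at most $13$ edges, for which polynomial point counts were found by computer \cite{St,Sch}.

Several ideas are borrowed. Marcolli \cite{Ma} related dimensional regularization to the logarithm motive. The comparison of twisted cohomology with and without supports goes back to Aomoto (see \cite{AK}). The spaces of kernels in \S\ref{seccorank} are variants of the incidence varieties of Belkale and Brosnan \cite{BB}, and we split their motives by intersection forms, in the manner of de Cataldo and Migliorini \cite{dCM}. A relation between graph hypersurfaces and momentum space quadrics appears in \cite{BSY}. Black and white vertices come from on-shell diagrams \cite{OS}. The complex varieties of lines in \S\ref{seclines} are studied in \cite{HMPS}. Lemma \ref{forcing} is a zero forcing argument \cite{AIM}, close to the bounds of \cite{GPRS}.

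\subsection{Plan of the paper}
In \S\ref{secparam} we recall the parametric representation and deduce theorem \ref{main} from the other two. Theorem \ref{crit} is proved in \S\ref{seccrit}. In \S\ref{secred} we reduce theorem \ref{geom} to a statement about on-shell momenta in four dimensions. This is proved in position space for graphs with at most seven vertices in \S\ref{seclines}, and in momentum space for the remaining graphs in \S\ref{secmom}. The Petersen graph needs its own argument, which is given in \S\ref{secpet}.

\section{Parametric representations}\label{secparam}
The graph polynomial of a connected graph is $U_G=\sum_T\prod_{e\notin T}\alpha_e$, summed over its spanning trees. Given a two-point graph $G$, join its legs into a new edge $L+1$ and call the result $\widetilde G$. Put
\begin{equation}\label{IG}
I(G)=\int_{(0,\infty)^L}\Big(U_{\widetilde G}\big|_{\alpha_{L+1}=1}\Big)^{-D/2}\ \prod_{e=1}^L\alpha_e^{a_e-1}d\alpha_e\ .
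\end{equation}
If $a_{L+1}$ is defined by $\sum_{e=1}^{L+1}a_e=(h+1)D/2$, then \cite[(3.32)]{P1}
\begin{equation}\label{Phi}
\Phi_G=\frac{\Gamma(D/2)}{\prod_{e=1}^{L+1}\Gamma(a_e)}\ I(G)\ .
\end{equation}

\subsection{Laurent expansions}
Let $\E_n$ be the set of meromorphic germs at $s=0$ which have the property stated in theorem \ref{crit}. Clearly $\E_0\E_n\subset\E_n$.

If $I\in\E_n$, then the property holds for \emph{every} non-zero homogeneous $\Delta'\in\Q[s]$ such that $\Delta'I$ is holomorphic. To see this, take the homogeneous part of $\Delta\cdot(\Delta'I)=\Delta'\cdot(\Delta I)$ of degree $k+\deg\Delta\Delta'$. Apply to its coefficients any $\Q$-linear form $\C\to\Q$ which kills $\MZV_{\leq n+k}$, and use the fact that $\Q[s]$ is a domain.

\begin{proof}[Proof of theorem \ref{main}, given theorems \ref{crit} and \ref{geom}]
Let $F=U_{\widetilde G}|_{\alpha_{L+1}=1}$, and let $X$ be as in theorem \ref{crit}. By homogeneity, $\Gm\times X$ is the complement of $\{U_{\widetilde G}=0\}$ in the torus. It is Tate by theorem \ref{geom}, and hence so is $X$ (lemma \ref{rules}). Thus $I(G)\in\E_L$ as a function of $s_0=d-D/2$ and $s_e=a_e-m_e$. The formula
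$$\Gamma(1+x)=e^{-\gamma x}\exp\sum_{k\geq2}\zeta(k)\frac{(-x)^k}k$$
shows that the gamma factor in \eqref{Phi} is $e^{-h\gamma s_0}$ times an element of $\E_0$. Hence $e^{h\gamma s_0}\Phi_G\in\E_L$.

Near $s=0$, the poles of both functions lie along rational hyperplanes (\S\ref{secproofcrit}). Take for $\Delta'$ an equation of the polar divisor. It does not vanish identically on the given line, so we can restrict to that line and divide by it.
\end{proof}

\subsection{Two families of symmetric matrices}
Let $G$ be any graph, with oriented edges $E$ and vertices $V$. Let $\Fl=H_1(G)\subset\Z^E$ be the lattice of flows. Its orthogonal complement $\Po$ is the lattice of potential differences $(x_u-x_v)_{uv\in E}$. Both descriptions remain valid over any ring. For $H=\Fl$ or $H=\Po$, consider the symmetric bilinear form
$$Q^H_\alpha(x,y)=\sum_{e\in E}\alpha_e\,x_ey_e\qquad(x,y\in H)\ .$$
Let $T^H_c\subset\A^E$ be the locus where it has corank $c$. For connected $G$ we have $\det Q^\Fl_\alpha=U_G$.

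If $\alpha\in\Gm^E$, then multiplication by $\alpha$ identifies $\ker Q^\Fl_\alpha$ with $\ker Q^\Po_{1/\alpha}$. The two families therefore have isomorphic corank loci in the torus, which we denote by $T^\circ_c(G)$.

Suppose instead that $\alpha_e=0$ exactly for $e\in J$. Then $Q^\Fl_\alpha$ is pulled back along the surjection $\Fl(G)\to\Fl(G/J)$, and $Q_\alpha^\Po$ along the surjection $\Po(G)\to\Po(G\setminus J)$. We conclude:
\begin{equation}\label{strat}
\begin{gathered}
T_c^H\hbox{ is stratified by }T_c^\circ(G)\hbox{ and by loci }T^\circ_{c'}(G')\ ,\\
\hbox{where }G'\hbox{ is a minor of }G\hbox{ with fewer edges.}
\end{gathered}
\end{equation}

\section{A criterion for multiple zeta values}\label{seccrit}
\subsection{Tate schemes}
All schemes are quasi-projective over $\Z$. Locally closed subsets carry their reduced structure, and are described by their points over fields of all characteristics. A \emph{stratification} is a partition obtained by repeatedly splitting a set into a closed subset and its complement.

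We use the triangulated categories of motives with rational coefficients of Cisinski and D\'eglise, with their six operations \cite{CD1}. For $\pi:X\to\mathrm{Spec}\,\Z$, put $\mot(X)=\pi_!\Q$. It depends only on $X_{\mathrm{red}}$.

\begin{defn}\label{deftate}
The scheme $X$ is \emph{Tate} if $\mot(X)$ lies in the thick subcategory $\mathcal T$ generated by the objects $\Q(i)$, $i\in\Z$.
\end{defn}

\begin{lem}\label{rules}
\begin{enumerate}
\item If $Z\subset X$ is closed and two of $X$, $Z$, $X\setminus Z$ are Tate, then so is the third. A product of Tate schemes is Tate.
\item Let $Z_1,\ldots,Z_m\subset X$ be closed, and suppose that every intersection of one or more of them is Tate. Then every locally closed Boolean combination of the $Z_i$ which is contained in their union is Tate.
\item Let $X'\to X$ be a torsor under a vector bundle, a Grassmann bundle, or a $\GL_r$-torsor. Then $X'$ is Tate if and only if $X$ is.
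\item Let $\varphi:\mathcal V\to\mathcal W$ be a map of vector bundles on a Tate scheme. Then the total space of $\ker\varphi$ is Tate if and only if that of $\ker\varphi^t$ is.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the localization triangle and the K\"unneth formula. Part (2) follows from (1), by descending induction on the set of $Z_i$ which contain a point.

In the first two cases of (3), $\mot(X')$ is a non-empty direct sum of shifted twists of $\mot(X)$. For a $\Gm$-torsor, $\mot(X')$ is a shift of the cone of the first Chern class $\mot(X)(-1)[-2]\to\mot(X)$. This class is nilpotent, being a difference of pull-backs of hyperplane classes. If $X'$ is Tate, then the class is also invertible in the quotient category by $\mathcal T$, so $\mot(X)\in\mathcal T$. The converse is clear. A $\GL_r$-torsor is a tower of bundles of the kinds already treated.

For (4), the scheme $\{(v,\xi)\in\mathcal V\oplus\mathcal W^*:\xi(\varphi v)=1\}$ is an affine bundle over $\mathcal V\setminus\ker\varphi$, and also over $\mathcal W^*\setminus\ker\varphi^t$. Apply (1) and (3).
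\end{proof}

We need two facts about the category $\MT(\Z)\subset\MT(\Q)$ of mixed Tate motives over $\Z$. A mixed Tate motive over $\Q$ belongs to $\MT(\Z)$ if, for each prime $p$, its $\ell$-adic realization is unramified at $p$ for some $\ell\neq p$ \cite[\S1]{DG}. Objects of $\mathcal T$ have lisse $\ell$-adic realizations over $\Z[1/\ell]$ \cite{CD2}. Hence:
\begin{itemize}
\item[(A)] The cohomology objects of the generic fibre of an object of $\mathcal T$ lie in $\MT(\Z)$.
\end{itemize}
The second fact is Brown's theorem \cite{B3}, in its effective form (see \cite{B4}). We normalize $\Q(-1)$ to have weight $2$ and period $2\pi i$.
\begin{itemize}
\item[(B)] The periods of an object of $\MT(\Z)$ with weights in $[0,2w]$ lie in $\MZV_{\leq w}+2\pi i\,\MZV_{\leq w-1}$.
\end{itemize}

\subsection{Proof of theorem \ref{crit}}\label{secproofcrit}
Write $f_0=F$, $f_j=x_j$, $f^s=\prod f_j^{s_j}$ and $\sigma=(0,\infty)^n$. The idea is to make $\omega$ compactly supported in cohomology, at the cost of a polynomial factor in $s$.

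\subsubsection{Analytic regularization}
Choose a smooth projective toric variety whose fan refines the normal fan of the Newton polytope of $F$. Let $Y$ be the complement in it of the closure of $\{F=0\}$. Then $B=Y\setminus X$ is a normal crossing divisor.

In a toric chart with coordinates $y_i$, the polynomial $F$ is a Laurent monomial times a polynomial $g$ with non-negative coefficients and $g(0)>0$. Hence the closure of $\sigma$ is a compact manifold with corners in $Y(\R)$. In the chart we have $f^s=g^{s_0}\prod y_i^{\ell_i(s)}$, where $\ell_1,\ldots,\ell_n$ are independent integral linear forms which depend only on the divisors $\{y_i=0\}$.

Let $\theta$ be a smooth $n$-form on $Y(\C)$ with poles along $B$. Using a partition of unity, write $\int_\sigma f^s\theta$ as a sum of integrals over orthants. Each converges when the $\mathrm{Re}\,\ell_i(s)$ are large. By integration by parts, each continues meromorphically, with at most simple poles along $\ell_i(s)\in\Z$. The sum is the usual analytic regularization. It is independent of the partition, and it agrees with the continuation of the ordinary integral if the latter converges on an open set. By Stokes' theorem in each chart, it vanishes on $d(f^s\xi)$ for any smooth $(n-1)$-form $\xi$ with poles along $B$.

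Let $\Delta_0$ be the product of the forms $\ell_i$ over all toric divisors. Then $\Delta_0\int_\sigma f^s\theta$ is holomorphic at $s=0$.

\subsubsection{The logarithm motive}
Each unit $f_j$ defines a Kummer motive $K_j$ on $X$, an extension of $\Q$ by $\Q(1)$. For a multi-index $m=(m_0,\ldots,m_n)$ put
$$\LL_m=\bigotimes_j\mathrm{Sym}^{m_j}K_j\ ,\qquad\Lambda_m=\Q[s]/(s_0^{m_0+1},\ldots,s_n^{m_n+1})\ .$$
The motive $\LL_m$ is an iterated extension of the $\Q(i)$ with $0\leq i\leq|m|$.

We recall its standard realizations (see \cite{HK}), for the appropriate sign of the Kummer classes. The de Rham realization is $\mathcal O_X\otimes\Lambda_m$ with the connection $\nabla=d+\sum s_j\,d\log f_j$. The Betti realization is the local system of horizontal sections $f^{-s}R(2\pi is)$, $R\in\Lambda_m$. The truncations $\Lambda_m\to\Lambda_k$ for $k\leq m$, and multiplication by $s_j$, are realized by morphisms $\LL_m\to\LL_k$ and $\LL_m(1)\to\LL_m$.

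Since $X$ is Tate, $\pi_!\LL_m$ lies in $\mathcal T$. Over $\Q$, the motive $\pi_*\LL_m$ is mixed Tate as well, by Poincar\'e duality. Passing to generic fibres, we obtain a morphism in $\MT(\Q)$:
$$\iota:\ V^c_m=H^n(\pi_!\LL_m)\longrightarrow V_m=H^n(\pi_*\LL_m)\ .$$
By (A), $V_m^c$ lies in $\MT(\Z)$. Its weights are at least $-2|m|$, and those of $V_m$ are at most $2n$.

The Betti realization commutes with the six operations \cite{Ay}, so it sends $\iota$ to the natural map $H^n_c\to H^n$. The de Rham realization of $V_m$ is the algebraic de Rham cohomology of $\nabla$, with the usual comparison isomorphism. Indeed, $K_j$ is a twist of the cohomology of $\Gm\times X$ relative to two sections, so this is the case of a diagram of smooth varieties.

\subsubsection{Compact supports}
\emph{There is a non-zero homogeneous $P\in\Q[s]$, independent of $m$, which kills the cokernel of $\iota$.}

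This can be checked with complex Betti coefficients. Let $\overline X$ be a smooth compactification of $X(\C)$ with simple normal crossing boundary $\partial=\bigcup\partial_\rho$, and let $j$ be the inclusion of $X(\C)$. Put $\ell_\rho=\sum_is_i\,\mathrm{ord}_{\partial_\rho}f_i$.

Every $x\in\partial$ lies on some $\partial_\rho$ with $\ell_\rho\neq0$. Otherwise all the $f_i$ would be units near $x$, which is impossible because $(f_i):X\to\Gm^{n+1}$ is a closed embedding. The stalk of $R^qj_*\LL_m$ at $x$ is the cohomology of the free abelian group generated by the loops around the components $\partial_\rho$ through $x$. It is therefore killed by $e^{2\pi i\ell_\rho}-1$, which is a unit times $\ell_\rho$.

Let $P_0$ be the product of the non-zero $\ell_\rho$. It kills each sheaf $R^qj_*\LL_m|_\partial$, and these vanish for $q>n$. So $P=P_0^{n+1}$ kills $H^n(\partial,Rj_*\LL_m)$, which contains the cokernel of $\iota$. This proves the claim.

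\subsubsection{End of the proof}
Let $\nu=\deg P$. The class of $P\omega$ lies in the de Rham realization of $W_{2n-2\nu}V_m$, and in the image of $\iota$. Morphisms are strict for the weight filtration, so $[P\omega]=\iota(\eta)$ for a rational de Rham class $\eta$ of $W_{2n-2\nu}V^c_m$.

By the comparison isomorphism, represent $\eta$ by a compactly supported $\nabla$-closed smooth form on $X(\C)$ with values in $\Lambda_m\otimes\C$. Put
$$J(s)=\int_\sigma f^s\eta\ \in\ \Lambda_m\otimes\C\ .$$
Since $\sigma$ is closed in $X(\C)$, this integral is defined on $H^n_c$. On rational Betti classes its values are rational polynomials in $2\pi is$. Hence, for $k\leq m$, the coefficient of $s^k$ in $J$ is a period of $(W_{2n-2\nu}V^c_k)(-|k|)$. This motive has weights in $[0,2(n-\nu+|k|)]$. By (B), the real part of that coefficient lies in $\MZV_{\leq n-\nu+|k|}$.

Smooth forms on $Y(\C)$ with poles along $B$ compute the cohomology of $X(\C)$, by Grothendieck's comparison theorem. By d\'evissage the same holds for the unipotent connection $\nabla$. Thus $P\omega-\eta=\nabla\xi$ for such a form $\xi$, with values in $\Lambda_m\otimes\C$. Lifting $\eta$ and $\xi$ to polynomials in $s$ gives
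$$P\omega-\eta-\nabla\xi=\sum_js_j^{m_j+1}\theta_j\ ,$$
where the $\theta_j$ are smooth forms with poles along $B$, polynomial in $s$. Multiply by $\Delta_0f^s$ and take the regularized integral. We find
$$\Delta_0P\,I(s)\equiv\Delta_0\,J(s)\pmod{s_0^{m_0+1},\ldots,s_n^{m_n+1}}\ .$$
The left-hand side has real Taylor coefficients, so we may replace the coefficients of $J$ by their real parts. Since $m$ is arbitrary, the theorem follows with $\Delta=\Delta_0P$. \qed

\section{Reduction to four dimensions}\label{secred}
\subsection{Corank loci}\label{seccorank}
Let $T$ be a scheme with a symmetric $m\times m$ matrix $Q$ of regular functions. Let $T_c$ and $T_{\leq c}$ be the loci where the corank is $c$ and at most $c$, and put
$$Z_k(T)=\{(t,K)\in T\times\Gr(k,m):\ Q_tK=0\}\ .$$
The next proposition shows that kernels of dimension at most two control all coranks up to four.

\begin{prop}\label{corank}
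If $T$, $Z_1(T)$, $Z_2(T)$ and all $T_c$ with $c\geq5$ are Tate, then every $T_c$ is Tate.
\end{prop}

\begin{proof}
We claim that, for $c=3,4$, the motive $\mot(T_c)$ is a direct factor of a shifted twist of $\mot(Z_2(T_{\leq c}))$.

We may assume $c\leq m$. Let $B$ be the scheme over $\Z$ of all symmetric matrices of corank at most $c$. For each $k$, the scheme $Z_k(B)$ is open in a vector bundle over a Grassmannian, and so is smooth over $\Z$. The map $Z_c(B)\to B$ is a proper monomorphism. It therefore identifies $Z_c(B)$ with the closed subscheme $i:B_c\to B$, which carries a kernel bundle $\mathcal K$ of rank $c$.

Consider the proper map $p:Z=Z_2(B)\to B$. Its reduced restriction over $B_c$ is the Grassmann bundle $q:E=\Gr(2,\mathcal K)\to B_c$, of relative dimension $\delta=2(c-2)$. Locally, $Z$ is a space of all symmetric forms on $\mathcal O^m/K$ of corank at most $c-2$, and $E$ is the locus of corank $c-2$. Taking a Schur complement identifies the normal bundle of $E$ with the bundle of symmetric bilinear forms on $\mathcal Q=\mathcal K/K$. It has rank $\delta-1$ in both cases. Its Euler class is
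$$e=-2c_1(\mathcal Q)\quad(c=3)\ ,\qquad e=-4c_1(\mathcal Q)c_2(\mathcal Q)\quad(c=4)\ .$$
Now form the maps
$$i_*\Q\longrightarrow p_*\Q(\delta-1)[2\delta-2]\longrightarrow i_*\Q\ .$$
The first is pull-back to $E$ followed by the Gysin map. The second is restriction to $E$, followed by multiplication by $c_1(\mathcal Q)$ and the trace for $q$. By the self-intersection formula \cite{De}, the composite is multiplication by $q_*(e\cdot c_1(\mathcal Q))\in H^{0,0}(B_c)=\Q$. Computed on a fibre $\Pro^2$ or $\Gr(2,4)$, this number is $-2$ or $-4$. Hence $i_*\Q$ is a direct factor of the middle term. Pull back along $T_{\leq c}\to B$, use proper base change, and push forward with compact supports. The claim follows.

For $c\geq k$, the scheme $Z_k(T_c)$ is a Grassmann bundle over $T_c$. Removing those with $c\geq5$ shows that $Z_2(T_{\leq4})$ is Tate, and so $T_4$ is Tate by the claim. Then $Z_2(T_{\leq3})$ is Tate, and so is $T_3$. Finally $Z_2(T_{\leq2})=T_2$, then $Z_1(T_{\leq1})=T_1$, and then $T_0$ are Tate.
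\end{proof}

\subsection{On-shell momenta}
Let $S$ and $\tS$ be two copies of $\Z^2$, and let $M=S\otimes\tS$ be the space of $2\times2$ matrices. With the quadratic form $\det$, it is four-dimensional momentum space. For $H=\Fl$ or $\Po$, put
$$N^H(G)=\{p\in H\otimes M:\ \det p_e=0\hbox{ for all }e\in E\}\ .$$

\begin{lem}\label{onshell}
Let $T=\A^E$, with the form $Q^H$. Then $Z_1(T)$ is Tate, and $Z_2(T)$ is Tate if and only if $N^H(G)$ is.
\end{lem}

\begin{proof}
Let $Z'_k$ be the space of $(\alpha,x_1,\ldots,x_k)$ with all $x_i\in\ker Q^H_\alpha$. Its equations are linear in $\alpha$. Transposing them, by lemma \ref{rules}(4), shows that $Z'_k$ is Tate if and only if
$$N_k=\Big\{(x_1,\ldots,x_k,y_1,\ldots,y_k)\in H^{2k}:\ \sum_ix_{i,e}\,y_{i,e}=0\hbox{ for all }e\Big\}$$
is Tate. Clearly $N_2\cong N^H(G)$.

The space $N_1$ is a union of subspaces defined by the vanishing of coordinates. All their intersections are products of lattices of flows or potential differences of minors of $G$, so they are affine spaces over $\Z$. Hence $N_1$ and $Z_1'$ are Tate.

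Now stratify $Z'_k$ by the rank of $(x_i)$. The strata of $Z'_1$ are $T$ and a $\Gm$-torsor over $Z_1(T)$. Those of $Z_2'$ are $T$, the complement of the zero section in a plane bundle over $Z_1(T)$, and a $\GL_2$-torsor over $Z_2(T)$.
\end{proof}

\subsection{Large corank}
The form $Q^\Po_\alpha$ is induced by the Laplacian matrix $\mathbf L$ on $\Z^V$, whose rows sum to zero. If $G$ is simple, then for $u\neq v$ we have $\mathbf L_{uv}=-\alpha_{uv}$ when $uv$ is an edge, and $\mathbf L_{uv}=0$ otherwise. If $G$ is connected, the corank of $Q_\alpha^\Po$ is $|V|-1-\mathrm{rk}\,\mathbf L$.

\begin{lem}\label{rankone}
If $G$ is simple and connected and $|V|\leq7$, then $T_c^\Po$ is Tate for $c\geq5$.
\end{lem}

\begin{proof}
On these loci $\mathrm{rk}\,\mathbf L\leq1$. The locus of rank zero is a point. The locus of rank one is a $\Gm$-torsor over the set of $[w]\in\Pro^{|V|-1}$ such that $\sum w_v=0$ and the support of $w$ is a clique. This set is a union of projective spaces over $\Z$, one for each clique, and that family is closed under intersection.
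\end{proof}

For a connected graph with $h$ loops we have
\begin{equation}\label{excess}
\sum_{v\in V}(\deg v-3)=2h-2-|V|\ .
\end{equation}

\begin{lem}\label{forcing}
Let $G$ be simple and connected, with all valencies at least $3$, and neither complete nor complete bipartite. Then $T_c^\circ(G)$ is empty for $c>h-2$.
\end{lem}

\begin{proof}
Write $n[v]$ for the set consisting of $v$ and its neighbours. Given vertices $v_1,\ldots,v_r$, put $X_i=n[v_1]\cup\cdots\cup n[v_i]$. Call the sequence \emph{admissible} if, for $i\geq2$, the vertex $v_i$ lies in $X_{i-1}$ and has a neighbour $w_i\notin X_{i-1}$. Let $w_1$ be any neighbour of $v_1$. On the torus, the matrix $(\mathbf L_{v_iw_j})$ is triangular and invertible, so $\mathrm{rk}\,\mathbf L\geq r$.

Any admissible sequence can be prolonged until $X_r=V$. For $i\geq2$ we have $|X_i\setminus X_{i-1}|\leq\deg v_i-1$. By \eqref{excess},
$$|V|\leq2+\sum_i(\deg v_i-1)\leq2r+2h-|V|\ .$$
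The inequality is strict if some $v_i$ with $i\geq2$ has two neighbours in $X_{i-1}$. In that case $|V|-r\leq h-1$, and the corank is at most $h-2$. It remains to find such a sequence. Let $g$ be the girth.

Suppose $g=3$. If an edge $uv$ of a triangle has $n[v]\not\subset n[u]$, take the sequence $(u,v)$. Otherwise the two ends of every such edge have the same set $n[\,\cdot\,]$. Then every edge at a vertex $u$ of a triangle lies in a triangle, and $G$ is the complete graph on $n[u]$.

Suppose $g=4$. If in some $4$-cycle $v_1v_2v_3v_4$ the vertex $v_3$ has a neighbour not adjacent to $v_1$, take $(v_1,v_2,v_3)$. Otherwise opposite vertices of every $4$-cycle have the same neighbours. Fix one such cycle. Any two neighbours of $v_1$ are opposite in a $4$-cycle, and so are any two neighbours of $v_2$. Hence $G$ is complete bipartite.

If $g\geq5$, take the vertices of a shortest cycle in order. Each has a neighbour off the cycle, and no two share such a neighbour.
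\end{proof}

\subsection{Proof of theorem \ref{geom}}
The following three propositions are proved in \S\S\ref{seclines}--\ref{secpet}.

\begin{prop}\label{seven}
If $G$ is simple and connected and $|V|\leq7$, then $N^\Po(G)$ is Tate.
\end{prop}

\begin{prop}\label{six}
Let $G$ be simple and $3$-edge-connected, with at most six loops and $|V|\geq8$. If $G$ is not the Petersen graph, then $N^\Fl(G)$ is Tate.
\end{prop}

\begin{prop}\label{pet}
If $G$ is the Petersen graph, then the open subset of $N^\Fl(G)$ on which all $p_e\neq0$ is Tate.
\end{prop}

Granting them, we show that all $T^\circ_c(G)$ are Tate for every graph $G$ with at most six loops or at most seven vertices. This class of graphs is closed under minors, so \eqref{strat} then shows that all $T_c^H$ are Tate. Theorem \ref{geom} is the case $c=0$, $H=\Fl$.

We use induction on the number of edges. By \eqref{strat}, it suffices to show that all $T_c^H$ are Tate for one choice of $H$. Gluing the components of $G$ at a vertex changes neither lattice, so assume that $G$ is connected.

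If $e$ is a self-loop or one of two parallel edges, then $Q^\Po_\alpha$ is pulled back from the family of $G\setminus e$ along a linear projection $\A^E\to\A^{E\setminus e}$. If $e$ is a bridge or lies in a $2$-edge cut, then $Q^\Fl_\alpha$ is pulled back in the same way from the family of $G/e$. We may therefore assume that $G$ is simple and $3$-edge-connected.

If $|V|\leq7$, apply proposition \ref{corank} to $Q^\Po$. Its hypotheses hold by lemmas \ref{onshell} and \ref{rankone} and proposition \ref{seven}.

If $|V|\geq8$, then $h\leq6$. So $G$ is neither complete nor complete bipartite, since $K_8$ has $21$ loops and $K_{3,5}$ has $8$. By lemma \ref{forcing}, $T^\circ_c(G)$ is empty for $c\geq5$. By \eqref{strat} and induction, $T_c^\Fl$ is then Tate for $c\geq5$. By lemma \ref{onshell} and proposition \ref{corank}, it remains to show that $N^\Fl(G)$ is Tate.

This is proposition \ref{six}, unless $G$ is the Petersen graph. In that case, let $J$ be a non-empty set of edges. The locus where $p_e=0$ for all $e\in J$ is $N^\Fl(G\setminus J)$. It is Tate by lemma \ref{onshell}, because all the corank loci of $G\setminus J$ are Tate by induction. Lemma \ref{rules}(2) and proposition \ref{pet} complete the proof. \qed

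\section{Graphs with at most seven vertices}\label{seclines}
\subsection{Coincidences}
Let $\mathbf P=\Pro(S)^a\times\Pro(\tS)^b$, with points $(\lambda_i,\tl_j)$. A \emph{coincidence} is a condition $\lambda_i=\lambda_{i'}$ or $\tl_j=\tl_{j'}$. Fixing which of them hold defines the \emph{coincidence strata} of $\mathbf P$. These are Tate by lemma \ref{rules}(2), since any intersection of diagonals is a product of projective lines.

Call the subspaces
$$\lambda_i\otimes\tS\ ,\qquad S\otimes\tl_j\ ,\qquad\lambda_i\otimes\tl_j\ ,\qquad0$$
of $M$ \emph{elementary}. The first two kinds are \emph{white} and \emph{black} planes. An intersection of elementary subspaces is elementary. So is the sum of two which are contained in a third. The outcome of these operations, and all inclusions between elementary subspaces, are constant on a coincidence stratum.

We view $M^*$ as the space of bilinear forms on $S\times\tS$.

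\begin{lem}\label{forms}
Let $Y$ be either the space $M^*$ of forms $y$, or the space of pairs $(y_1,y_2)$ of distinct forms of rank one, in which case we put $y=y_1-y_2$. Consider a locally closed subset of $Y\times\mathbf P$ which is a Boolean combination of coincidences and of conditions that $y$, $y_1$ or $y_2$ vanish on an elementary subspace. Then this subset is Tate.
\end{lem}

\begin{proof}
First let $Y=M^*$, and stratify by the rank of $y$. The case $y=0$ is clear. A form of rank one is determined up to $\Gm$ by its left and right kernels. After adding these kernels to the points $\lambda_i,\tl_j$, all conditions become coincidences. A form of rank two identifies $\Pro(\tS)$ with $\Pro(S)$ by orthogonality. We then obtain the product of $\GL_2$ with a subset of $\Pro(S)^{a+b}$ defined by coincidences.

For pairs, stratify according to whether the left kernels $\kappa_1,\kappa_2$ agree and whether the right kernels agree.

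If neither agree, then $y$ has rank two. The pair is equivalent to the data of $y$ and $\kappa_1\neq\kappa_2$, and its right kernels are the orthogonals of $\kappa_2$ and $\kappa_1$. We conclude as above.

If exactly one side agrees, then $y$ has rank one. On the other side, the kernels of $y_1,y_2,y$ are distinct. The four kernels can be chosen freely subject to this, and they determine the pair up to $\Gm$.

If both sides agree, then $y_2=ty_1$, where $t\in\Mod_{0,4}=\Pro^1\setminus\{0,1,\infty\}$ is free. In the last two cases all conditions are again coincidences.
\end{proof}

\subsection{Lines in projective space}
Regard $\Gr(2,S\oplus\tS)$ as the space of lines in $\Pro^3$, and let $\ell_0=S$. We use the following coordinates.

A line skew to $\ell_0$ is the graph of a map $\tS\to S$. Using $\det$ on $S$, we identify this map with a form $y\in M^*$. Two such lines meet if and only if $\det(y-y')=0$.

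A line $\ell\neq\ell_0$ which meets $\ell_0$ is given by $\lambda=\ell\cap S$, by its projection $\tl\subset\tS$, and by an element
$$s\in\mathrm{Hom}(\tl,S/\lambda)=(\lambda\otimes\tl)^*\ .$$
It meets the line $y$ if and only if $y$ restricts to $s$ on $\lambda\otimes\tl$. Three lines which meet pairwise are concurrent or coplanar. So two lines of the second kind meet if and only if $\lambda=\lambda'$ or $\tl=\tl'$.

Let $X$ be a $\GL_4$-stable locally closed set of tuples of lines, and let $X_0$ be its fibre over $\ell_0$ in one of the factors. The map $\GL_4\times X_0\to X$ is the bundle of bases adapted to that line. By lemma \ref{rules}(3), $X$ is Tate if and only if $X_0$ is.

For a simple graph $\Theta$, let $\Conf(\Theta)$ be the space of tuples of distinct lines $(\ell_v)$ whose intersection graph is exactly $\Theta$. The space of all $n$-tuples of lines is stratified by \emph{patterns}, which record which pairs coincide and which meet. Each stratum is some $\Conf(\Theta)$ with at most $n$ vertices.

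\begin{prop}\label{lines}
If $\Theta$ has $n\leq8$ vertices, then $\Conf(\Theta)$ is Tate.
\end{prop}

This implies proposition \ref{seven}. Indeed, $M\times N^\Po(G)$ is the space of lines $\ell_v$, $v\in V$, which are skew to $\ell_0$ and such that adjacent ones meet. This is the fibre over $\ell_0$ of a union of pattern strata of at most eight lines.

\begin{proof}
We use induction on $n$, and for fixed $n$ descending induction on the number of edges. An \emph{enlargement} is a locally closed union of pattern strata which contains $\Conf(\Theta)$, and on which adjacent lines meet or coincide. All its other strata are Tate by induction, so it suffices to find one Tate enlargement. Taking products, we may assume that $\Theta$ is connected and $n\geq2$.

\smallskip
\emph{Case 1: some vertex $v$ has valency at most two, or has three neighbours which do not form a triangle.}
Take the space of lines $\ell_v$ which meet the neighbours of $v$, over the base $\Conf(\Theta-v)$.

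The lines meeting a single line $a$ are $a$ itself and the other lines through a point of $a$. The latter form a $\Pro^2$-bundle over $\Pro(a)$ with a section removed. The lines meeting two concurrent lines form two $\Pro^2$-bundles, which meet along a $\Pro^1$-bundle.

In all other cases two neighbours $a,b$ are skew, and their transversals form $\Pro(a)\times\Pro(b)$. A third neighbour $c$ imposes the vanishing of a bilinear form on $a\times b$. By the Pl\"ucker relation, this form has rank two if $c$ is skew to both $a$ and $b$, and rank one otherwise. So its zero locus is a $\Pro^1$-bundle, or the union of two such bundles along a section. In every case the total space is Tate.

\smallskip
\emph{Case 2: some vertex $v$ has at most two non-neighbours, or has three which span at least two edges.}
Take the enlargement on which the neighbours of $v$ differ from $\ell_v$, and the non-neighbours are distinct and skew to $\ell_v$. Fix $\ell_v=\ell_0$.

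The non-neighbours, if there are any, are forms, and we translate one of them to $0$. If there are three, we choose one which is adjacent to the other two, so that these become distinct forms of rank one.

A neighbour $u$ has coordinates $(\lambda_u,\tl_u,s_u)$. If $u$ is adjacent to no non-neighbour, then $s_u$ is free. Otherwise $s_u$ is determined, subject to the vanishing of some differences of the forms on $\lambda_u\otimes\tl_u$. Edges between neighbours give Boolean combinations of coincidences. An edge between non-neighbours at most restricts the rank of $y$, which is fixed on the strata used in lemma \ref{forms}. That lemma therefore shows that the enlargement is Tate.

\smallskip
\emph{Case 3: $\Theta=K_{4,4}$.}
Fix one line to be $\ell_0$, and translate its three non-neighbours to $0,y,y'$. The forms $y,y',y-y'$ are non-degenerate. The four neighbours are pairwise skew, so they have four distinct lines $\lambda_u$. Each $\tl_u$ is orthogonal to $\lambda_u$ for both $y$ and $y'$. Hence $y'=ty$ with $t\in\Mod_{0,4}$. The fibre is the product of $M^*\times\GL_2\times\Mod_{0,4}$ with the space of four distinct points of $\Pro^1$, and is Tate.

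\smallskip
It remains to see that these cases are exhaustive. Suppose that cases 1 and 2 do not apply. Then all valencies lie between $3$ and $n-4\leq4$.

Suppose that there is a $3$-valent vertex. It lies in a subgraph $K_4$. By connectedness, some vertex $a$ of this subgraph is $4$-valent, so $n=8$. At most three edges leave the subgraph, so the other four vertices span at least five edges. Any three of them then span at least two edges, and case 2 applies to $a$. This is a contradiction.

Hence $\Theta$ is $4$-regular and $n=8$. Fix a vertex $v$. Counting the edges between its four neighbours and its three non-neighbours shows that these two sets span the same number $t(v)$ of edges. We have $t(v)\leq1$, since case 2 does not apply. Suppose that $t(v)=1$, with adjacent neighbours $a,b$. Each of $a,b$ is joined to two of the three non-neighbours, so they are joined to a common one. Then $a$ lies in two triangles, and $t(a)\geq2$. This is impossible, so $t(v)=0$ and $\Theta=K_{4,4}$.
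\end{proof}

\section{Graphs with at most six loops}\label{secmom}
In this section and the next, we write $N=N^\Fl(G)$.

\subsection{Colouring the vertices}
Suppose that $G$ has one or two distinguished non-adjacent vertices, called \emph{hubs}, and that all other vertices have valency two or three. Call the latter \emph{ordinary}. One of the hubs is denoted by $*$.

If $p_1=u\otimes\tilde u$ and $p_2=u'\otimes\tilde u'$, then $\det(p_1+p_2)=\det(u,u')\det(\tilde u,\tilde u')$. So for $p\in N$, the momenta at an ordinary vertex lie in a white plane or in a black plane.

A \emph{colouring} $\tau$ assigns to each ordinary vertex one of four types: white plane, black plane, line $\lambda\otimes\tl$, or zero. Let $\mathbf P_\tau$ be the space of families $(A_v)$ of subspaces of the assigned types. It is a product of copies of $\Pro(S)$ and $\Pro(\tS)$. Put $A_v=M$ at the hubs, and put $D_e=A_u\cap A_v$ for an edge $e=uv$. For a coincidence stratum $\Sigma\subset\mathbf P_\tau$, define
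$$\Sol_\Sigma=\big\{(A_v)\in\Sigma,\ \phi_v\in A_v^*\ :\ \phi_*=0,\ \ \phi_u=\phi_v\hbox{ on }D_e\hbox{ for all }e=uv\big\}\ .$$

\begin{lem}\label{colour}
If every $\Sol_\Sigma$ is Tate, then $N$ is Tate.
\end{lem}

\begin{proof}
Let $\widetilde N_\tau$ be the space of pairs consisting of a point of $\mathbf P_\tau$ and a flow $p$ with $p_e\in D_e$ for all $e$. Over $\Sigma$, it is the kernel of the boundary map of vector bundles $\bigoplus D_e\to\bigoplus A_v$. The kernel of the transpose is $M^*\times\Sol_\Sigma$, as one sees by subtracting $\phi_*$ from every $\phi_v$. By lemma \ref{rules}(4), $\widetilde N_\tau$ is Tate.

Every edge has an ordinary end, so $\widetilde N_\tau$ maps onto a closed subset $N_\tau\subset N$. These subsets cover $N$. The family is closed under intersection, because a white plane meets a black plane in a line. It therefore suffices to show that each $N_\tau$ is Tate.

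We use descending induction on the number of vertices of type zero. Stratify $N_\tau$ by the set of ordinary vertices at which all momenta vanish. A non-zero momentum at $v$ determines $A_v$. So over each stratum, $\widetilde N_\tau$ is a trivial bundle whose fibre is a product of projective lines. Over the open stratum, where the momenta vanish only at the vertices of type zero, it is an isomorphism. The other strata are Tate by induction and lemma \ref{rules}(2). Hence the open stratum is Tate too, and so is $N_\tau$.
\end{proof}

\subsection{Linear systems}
Fix $\Sigma$. A \emph{system} on a graph $J$ consists of elementary subspaces $R_v\subset A_v$ at its vertices. A \emph{solution} is a family $\phi_v\in(A_v/R_v)^*$ such that $\phi_u=\phi_v$ on $D_e=A_u\cap A_v$ for each edge $e=uv$ of $J$.

\begin{lem}\label{system}
\begin{enumerate}
\item If the cycles of $J$ are pairwise disjoint triangles, or if there are none, then the solutions form a vector bundle over $\Sigma$.
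\item If $J$ has exactly one cycle, of length at most five, then the total space of solutions is Tate.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u$ be a leaf, attached to $v$ by $e$. A functional $\phi_u$ exists if and only if $\phi_v$ vanishes on $D_e\cap R_u$. The choices then form an affine space under $(A_u/(R_u+D_e))^*$. We can therefore \emph{prune} $u$, replacing $R_v$ by the elementary subspace $R_v+(D_e\cap R_u)$. This changes the dimension of the space of solutions by a constant, and proves (1) for forests.

Given three elementary subspaces, the intersection of some two lies in the third. This is clear if two of them meet in zero. Otherwise, either one is a line, which then lies in both the others, or two are planes of the same colour, which are then equal. So the equation on one edge of each triangle follows from those on the other two. Deleting these edges proves (1).

For (2), prune until $J$ is a cycle. If $D_e$ is a plane, then $A_u=A_v$ and $\phi_u=\phi_v$, so we contract $e$ and add $R_u$ to $R_v$. If this reduces $J$ to one vertex, the dimension is constant. Otherwise we reach a cycle on which no $D_e$ is a plane.

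Suppose that $D_e\subset R_u$ for an end $u$ of $e=uv$, for example that $D_e=0$. We can then delete $e$, add $D_e$ to $R_v$, and apply (1). So assume that this never happens. Then all $D_e$ are lines, and no two adjacent vertices are planes of the same colour. In particular there are at most two black planes and at most two white planes.

Let $D,D'$ be the lines on the two edges at a vertex $v$. If $D\neq D'$ and $R_v=0$, then $\phi_v$ is determined by its neighbours and imposes no condition on them. We delete $v$ and apply (1). In the remaining case, at every vertex either $D=D'$, or $D,D',R_v$ are three distinct lines in the plane $A_v$. Either way $D$ and $D'$ have the same non-zero image in $A_v/R_v$, which gives an isomorphism $D\to D'$. Up to a constant, the dimension of the space of solutions is $1$ where the holonomy of these isomorphisms around the cycle is trivial, and $0$ elsewhere.

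Write $D_e=\lambda_e\otimes\tl_e$. The line $\lambda_e$ changes only at a black plane. If there $R_v=\rho\otimes\tl_e$, the isomorphism is the projection $\lambda\to\lambda'$ along $\rho$. The number of such changes is zero or two. So their contribution $\chi$ to the holonomy is either identically $1$, or the cross-ratio of four distinct points $\lambda,\lambda',\rho,\rho'$. The same holds for the contribution $\tilde\chi$ of the white planes.

If $\chi$ or $\tilde\chi$ is identically $1$, then the condition $\chi\tilde\chi=1$ holds everywhere on $\Sigma$ or nowhere. Otherwise the closed subset $\{\chi\tilde\chi=1\}$ is parametrized as follows. Choose three distinct points in each of $\Pro(S)$ and $\Pro(\tS)$, and choose $\chi\in\Mod_{0,4}$. This determines both fourth points. Then choose the remaining points one at a time, each in $\Pro^1$ minus a set of disjoint sections. This subset is therefore Tate, and so is its complement in $\Sigma$. Over each of them the solutions form a vector bundle.
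\end{proof}

\subsection{Proof of proposition \ref{six}}
Call an ordinary vertex \emph{near} if it is adjacent to a hub, and \emph{far} otherwise. Let $J$ be the subgraph induced on the far vertices.

If $*$ is the only hub, then $\phi_u=0$ at every near vertex $u$. So $\Sol_\Sigma$ is the space of solutions of a system on $J$, where $R_v$ is the sum of the $D_e$ over the edges joining $v$ to near vertices. In that case it suffices to choose $*$ so that lemma \ref{system} applies to $J$.

All valencies are at least three, and by \eqref{excess} we have $\sum(\deg v-3)\leq10-|V|$. This leaves three cases.

\subsubsection{Eight or nine vertices, at most one of valency greater than three}
Let $*$ have maximal valency, which is four if $|V|=9$. Then $J$ has at most four vertices. If it had two cycles, it would have at least five edges, and at most two edges would leave it. This contradicts $3$-edge-connectedness, so lemma \ref{system} applies.

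\subsubsection{Ten vertices}
Here $G$ is cubic. Its triangles are disjoint, because two triangles with a common edge would give a $2$-edge cut. Since $3\nmid10$, some vertex lies in no triangle. For any such vertex $*$, the graph $J$ has six vertices and six edges, and six edges leave it.

If $J$ is connected, it has one cycle, and lemma \ref{system} applies unless $J$ is a hexagon. If $J$ is disconnected, it has two components, and exactly three edges leave each. Each component then has an odd number of vertices. So either $J$ consists of two triangles, and lemma \ref{system} applies, or $J$ has an isolated vertex. That vertex is a \emph{twin} of $*$, meaning that it has the same neighbours.

Thus we are done if $G$ has a vertex which lies in no triangle, lies in a $4$-cycle, and has no twin. Indeed, the $4$-cycle gives a far vertex with two near neighbours, so $J$ is not a hexagon.

Suppose that a vertex in no triangle has a twin, and let $u_1,u_2,u_3$ be their common neighbours. The third neighbours of the $u_i$ are distinct, since otherwise at most two edges would leave a set of six vertices. Then $u_1$ is a vertex of the kind just described. We may therefore assume that no vertex outside the triangles has a twin or lies in a $4$-cycle, and that $J$ is a hexagon.

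Each of the three neighbours of $*$ is joined to a pair of vertices of the hexagon. A pair at distance two would put that neighbour in a $4$-cycle and in no triangle. If all three pairs are antipodal, then $G$ is the Petersen graph. Otherwise at least two of the pairs are adjacent, and give two triangles. Take the third neighbour of $*$ as the hub instead. Its far graph consists of these two triangles, joined by at most one edge, and lemma \ref{system}(1) applies.

\subsubsection{Eight vertices, two of valency four}
Take these two vertices $*,*'$ as the hubs. Put $\epsilon=1$ if they are adjacent, and $\epsilon=0$ if not. If $\epsilon=1$, subdivide the edge between them by an ordinary vertex, which does not change $N$.

Write $y=\phi_{*'}\in M^*$. At a near vertex, $\phi_u$ is the restriction of $0$ or of $y$. The common neighbours of the hubs, and the edges between near vertices, only require $y$ to vanish on certain elementary subspaces. We claim that, after eliminating the far vertices, $\Sol_\Sigma$ is an iterated affine bundle over a subset of $M^*\times\Sigma$ defined by conditions of this kind. It is then Tate by lemma \ref{forms}.

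Let $c$ be the number of common neighbours of the hubs among the six $3$-valent vertices. There are $c+2\epsilon-2$ far vertices. If $c=4-\epsilon$, then every near vertex is adjacent to $*$. The far vertices then carry a system which does not involve $y$. There are at most three of them, and lemma \ref{system}(1) gives the claim.

Otherwise there are at most $1+\epsilon$ far vertices. The near neighbours of a far vertex $v$ impose $\phi_v=0$ on an elementary subspace $R_v$, and $\phi_v=y$ on an elementary subspace $R'_v$. If $v$ is isolated in $J$, these equations are solvable exactly when $y$ vanishes on $R_v\cap R'_v$. The solutions then form an affine space under $(A_v/(R_v+R_v'))^*$, as claimed.

There remains the case of two adjacent far vertices $v,v'$. Then $\epsilon=1$ and $c=2$, so each hub has exactly one neighbour which is not adjacent to the other hub. Call these $a$ and $a'$. If both $v$ and $v'$ were adjacent to both $a$ and $a'$, only two edges would leave $\{a,a',v,v'\}$. So we may assume that the two near neighbours of $v$ are adjacent to one and the same hub. They impose $\phi_v=z$ on an elementary subspace $R$, where $z=0$ or $z=y$. Pruning $v$ replaces this by the condition $\phi_{v'}=z$ on $R\cap A_{v'}$, and leaves $v'$ isolated. This proves the claim, and proposition \ref{six}. \qed

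\section{The Petersen graph}\label{secpet}
We prove proposition \ref{pet}. Label the vertices $b_0,\ldots,b_3$ and $m_{ij}=m_{ji}$, where $0\leq i<j\leq3$. Join $b_i$ to $m_{ij}$, and join $m_{ij}$ to $m_{kl}$ when $\{i,j,k,l\}=\{0,1,2,3\}$. The largest independent sets have four vertices. There are five of them, any two meet, and all are equivalent to $\{b_0,\ldots,b_3\}$ under automorphisms. The graph has girth five, and any two non-adjacent vertices have a common neighbour.

\subsection{The possible colourings}
Let $p\in N$ have all $p_e\neq0$, and write $p_e\in\lambda_e\otimes\tl_e$. Let $B$ and $W$ be the sets of vertices at which the momenta span a black plane and a white plane, respectively. They are disjoint. The three lines $\lambda_e$ at a vertex are distinct if the vertex lies in $B$, and equal otherwise. The same holds for the $\tl_e$ and $W$.

If $B$ is empty, then $\lambda_e$ is constant. So this closed locus consists of the nowhere zero flows with values in the bundle $\lambda\otimes\tS$ over $\Pro(S)$. It is Tate by lemma \ref{rules}(2). The same applies to the locus where $W$ is empty, and to the intersection of the two. From now on, $B$ and $W$ are non-empty.

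Let $X$ be a component of $G-B$. The line $\lambda_e$ is constant on the edges which meet $X$. A vertex outside $X$ but adjacent to it lies in $B$, and so has only one neighbour in $X$. It follows that if $X$ contains a path with three edges, then it contains a pentagon. If it contains a pentagon and one more vertex, it contains every vertex, which is excluded. So $X$ is a pentagon, or a star with at most three edges.

Consider the vertices which are neither in $X$ nor adjacent to it. There are none if $X$ is a pentagon or a star with three edges. They are two non-adjacent vertices if $X$ is a path $P_3$ on three vertices. They span two disjoint edges if $X$ is an edge. Consequently $G-B$ has at most six vertices. If it has six, it is $3K_2$, and $B$ is an independent set. If it has five, it is a pentagon, $P_3+2K_1$, or $2K_2+K_1$. The same holds for $G-W$.

Thus $|B|,|W|\geq4$. The ten loci on which $B$ or $W$ equals a given independent set of size four are closed and pairwise disjoint. On their complement, $B$ and $W$ are complementary sets of size five, and so span the same number of edges. A set spanning $2K_2+K_1$ lies in a $3K_2$, so its complement spans $P_3+2K_1$. A set spanning $P_3+2K_1$ is an independent set of size four together with one more vertex. Up to automorphisms and the exchange of $S$ with $\tS$, three loci remain to be treated.

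\subsection{The three loci}
\subsubsection{$B=\{b_0,b_1,b_2,b_3\}$, and $W$ any non-empty set}
For $\{i,j,k\}=\{1,2,3\}$, let $\lambda_i$ be the common value of $\lambda_e$ on the edges which meet the pair $\{m_{0i},m_{jk}\}$. These three lines are distinct. Choose non-zero $u_i\in\lambda_i$ with $u_1+u_2+u_3=0$. This choice is a $\Gm$-torsor, and the space of all such triples is $\GL_2$.

The momentum leaving $b_r$ towards the $i$-th pair is $u_i\otimes\mu_r$, for some $\mu_r\in\tS$. Conservation on each pair says that $\sum_r\mu_r=0$, and that the edge inside the $i$-th pair carries $\pm u_i\otimes(\mu_0+\mu_i)$. The set $W$ is non-empty if and only if the $\mu_r$ span $\tS$.

So $(\mu_1,\mu_2,\mu_3)$ is a $2\times3$ matrix of rank two, subject only to the non-vanishing of the seven vectors $\mu_r$ and $\mu_0+\mu_i$. This means that its kernel avoids the seven points of $\Pro^2$ with coordinates in $\{0,1\}$. These points are distinct in every characteristic. The matrices form a $\GL_2$-torsor over their complement, so the locus is Tate.

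\subsubsection{$B=\{b_0,b_1,b_2,b_3,m_{01}\}$, and $W$ its complement}
Let $\lambda_1$ be the value of $\lambda_e$ at $m_{23}$, and define $\lambda_2,\lambda_3$ as before. They are distinct because $b_2\in B$. Choose the $u_i$ as before.

For $r=2,3$, the momenta leaving $b_r$ are $u_i\otimes\mu_r$. The vectors $\mu_2,\mu_3$ are independent because $m_{23}\in W$. Put $\mu=-\mu_2-\mu_3$. The edge from $m_{01}$ to $m_{23}$ carries $u_1\otimes\mu$, so all momenta at $m_{01}$, $b_0$ and $b_1$ lie in $S\otimes\mu$.

Let the momenta leaving $b_0$ towards the second and third pairs be $t\,u_2\otimes\mu$ and $t'u_3\otimes\mu$. By conservation, those leaving $b_1$ are $(1-t)u_2\otimes\mu$ and $(1-t')u_3\otimes\mu$. All remaining momenta are now determined. They are non-zero and have the prescribed colours exactly when $t,t'\notin\{0,1\}$ and $t\neq t'$, the last condition expressing $m_{01}\in B$.

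A $\Gm$-torsor over this locus is therefore $\GL_2\times\GL_2\times\Mod_{0,5}$, and the locus is Tate.

\subsubsection{$B$ and $W$ are complementary pentagons}
There is one line $\lambda$ for the edges which meet $W$, and one line $\tl$ for the edges which meet $B$. The five edges between the pentagons carry non-zero elements of $\lambda\otimes\tl$ whose sum is zero.

The flow on the pentagon $W$ is determined by its value on one edge. This value may be any element of $\lambda\otimes\tS$ outside $\lambda\otimes\tl$. The same holds for $B$, with $S\otimes\tl$ in place of $\lambda\otimes\tS$. The locus is thus a Boolean combination of subbundles of a vector bundle over $\Pro(S)\times\Pro(\tS)$, and all their intersections are again subbundles. It is Tate by lemma \ref{rules}(2).

This proves proposition \ref{pet}, and completes the proofs of theorems \ref{geom} and \ref{main}. \qed

\end{document}
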